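\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb,amsfonts}
\newcommand*{\cA}{{\cal A}}
\newcommand*{\cB}{{\cal B}}
\newcommand*{\cE}{{\cal E}}
\newcommand*{\cF}{{\cal F}}
\newcommand*{\cN}{{\cal N}}
\newcommand*{\bA}{\bar A}
\newcommand*{\e}{{\rm e}}
\begin{document}

\title{Effective theory to all orders on a regularized brane in six-dimensional flux compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ring-shaped 4-branes with smooth caps allow general matter to be coupled to six-dimensional Einstein-Maxwell flux compactifications. Their nonlinear effective theory is known at first order in the gradient expansion, and at second order for an unwarped bulk with conformal matter. We show that the part of the action without four-dimensional derivatives is exactly a sum of squares. With this identity we solve the expansion to all orders, for any warping, any allowed brane positions and general matter on both branes. The effective action is local, and we give it explicitly through third order. We also bound the remainder: every slowly varying analytic solution near the background, with the axial and reflection symmetry assumed in earlier work, obeys the optimally truncated four-dimensional equations up to an exponentially small error.
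\end{abstract}

\maketitle

\section{Introduction}

Six-dimensional (6D) Einstein-Maxwell theory is one of the simplest settings in which a flux stabilizes warped extra dimensions~\cite{msyk}. Its conical 3-branes cannot carry general matter. The usual remedy is to cut out each tip, glue in a smooth cap, and place the matter on the ring-shaped 4-brane along the seam~\cite{pst,ppz}. Linearized gravity on such a brane is Einstein gravity at long distances~\cite{pst,km}, and a numerical search found no tachyon in the unwarped model~\cite{hp}.

Fujii, Kobayashi and Shiromizu (FKS)~\cite{fks} went beyond linear theory with the gradient expansion~\cite{ge}, and obtained the 4D Einstein equations at first order. Kobayashi, Shiromizu and de Rham (KSdR)~\cite{ksdr} pointed out that the FKS ansatz needs a lapse function in order to satisfy all the junction conditions. They repaired this for the unwarped model. They also computed the second order terms, assuming no warping, conformal matter with $T_\theta^{\;\theta}=0$, and an empty second brane. To our knowledge this is as far as the nonlinear expansion has been taken. The supergravity model has been treated at first order~\cite{akks}, and curvature corrections are known for conical branes of pure tension~\cite{msyk}.

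In this paper we remove the three restrictions of KSdR and the restriction on the order. We prove that, on every FKS background, the expansion has a unique solution to all orders and defines a local 4D action. We find the second and third order terms of this action for general matter on both branes. We also show that the series approximates exact solutions, with an error of size $\exp(-c/\sqrt\varepsilon)$ after optimal truncation, where $\varepsilon$ is the expansion parameter. Like FKS and KSdR, we work with axisymmetric fields that are even under reflection of the angle.

The main new ingredient is an exact rewriting of the action, Eq.~(\ref{squares}). It diagonalizes the operator that must be inverted at each order and shows that this operator is never degenerate. The rewriting adapts the superpotential method for domain walls~\cite{fake}, and the remainder estimate uses Neishtadt's iteration scheme~\cite{nei}.

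Section~\ref{sec:BASIC} sets up the model and Sec.~\ref{sec:SQ} derives the sum of squares. Section~\ref{sec:GE} solves the expansion, and Sec.~\ref{sec:EFF} gives the main theorem and the explicit action. We conclude in Sec.~\ref{sec:CONCL}. The appendices treat the gauge conditions, the remainder, and the reflection-odd fields, two of which turn out to be massless.

\section{Basic equations}\label{sec:BASIC}

The action is that of Ref.~\cite{fks},
\begin{equation}
S=\int d^6x\sqrt{-g}\left[\frac{M^4}{2}\Bigl(R-\frac1{L^2}\Bigr)-\frac14F^2\right]
-\sum_{i=\pm}\int d^5x\sqrt{-q}\left[\lambda_i+\frac{v_i^2}{2}(\partial\Sigma_i-\e A)^2\right]+S_m ,
\end{equation}
with Gibbons-Hawking terms understood. The poles and branes lie at $y_S<y_-<y_+<y_N$. The step function $L(y)$ equals $L_-$, $L_0$ and $L_+$ on the three intervals. We set $M=1$, measure lengths in units of the parameter $\ell$ of Ref.~\cite{fks}, and drop the factor $2\pi$ from the angular integral.

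We consider fields invariant under rotations of $\theta$, and under $\theta\to-\theta$ combined with charge conjugation:
\begin{equation}
ds^2=g_{\mu\nu}(x,y)dx^\mu dx^\nu+N^2(x,y)dy^2+b^2(x,y)d\theta^2,\qquad
A_Mdx^M=A(x,y)d\theta,\qquad \Sigma_i=n_i\theta .
\label{metric}
\end{equation}
The symmetry group is compact, so it can be imposed in the action. The vanishing of $g_{\mu y}$ is a gauge choice, justified in Appendix~\ref{app:gauge}. The matter fields $\Psi$ respect the same symmetry. Their Lagrangian may be any covariant analytic function of the induced metric, $\Psi$ and $\partial\Psi$.

Let a prime denote $\partial_y$. Define $\cN=Nb$, $B=b^2$ and $\frac12g^{\mu\lambda}g'_{\lambda\nu}=H\delta^\mu_\nu+\mathbb K^\mu_{\;\nu}$, with $\mathbb K$ traceless. We attach a factor $\varepsilon$ to each pair of $x$-derivatives and to $S_m$. This amounts to measuring $x$ in units of the long 4D scale $\ell/\sqrt\varepsilon$. The ADM decomposition along $y$ gives $S=S_0+\varepsilon S_1$, where
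\begin{align}
S_0&=\int d^4x\Bigl\{-\int dy\sqrt{-g}\Bigl[\frac{\cN}{2L^2}
+\frac{A'^2-4HB'-12BH^2+B\,\mathbb K\cdot\mathbb K}{2\cN}\Bigr]
+\sqrt{-g}\big|_{y_S}+\sqrt{-g}\big|_{y_N}-\sum_i\sqrt{-g}\,P_i\Bigr\},
\label{S0}\\
S_1&=\int d^4x\,dy\sqrt{-g}\Bigl[\frac{\cN}2R[g]+\nabla N\cdot\nabla b-\frac{\cN}{2B}(\nabla A)^2\Bigr]+S_m ,
\label{S1}
\end{align}
and $P_i=\lambda_ib+v_i^2(n_i-\e A)^2/2b$. From here on $g$ is the 4D metric, a dot is a full contraction, and terms labelled by $i$ are evaluated at $y_i$. The fields $g$, $B$ and $A$ are continuous at the branes. At the poles $B=0$, and $A$ is held fixed, which fixes the flux. The pole terms in $S_0$ are the boundary values of the total $y$-derivative in the Ricci scalar (cf.~Ref.~\cite{btz}). Varying $g$ at a pole gives $|B'|=2\cN$, the condition for a smooth cap.

The backgrounds are $g_{\mu\nu}=a^2(y)h_{\mu\nu}(x)$, $B=f(y)$, $\cN=L$ and $A=\bA(y)$, with
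\begin{equation}
a=y,\qquad f=-\frac{y^2}{20}+\frac{\mu}{y^3}-\frac{Q^2}{12y^6},\qquad
\bA=\frac{5\mu}{2Q}-\frac{Q}{3y^3}.
\end{equation}
Here $y_S$ and $y_N$ are the two simple positive roots of $f$. We also allow the unwarped limit, $a=1$, $f=1-y^2$, $\bA=y$. The additive constant in $\bA$ is a convenient choice, since changing it only shifts both $n_i$. Put
\begin{equation}
k=a'/a,\qquad u=-f'/2-3kf .
\end{equation}
In both cases $\bA'\neq0$, and substitution shows that
\begin{equation}
u'=1-4ku,\qquad \bA\bA'=u+4kf,\qquad \bA'^2=1-8ku-12k^2f,\qquad \bA''=-4k\bA'.
\label{ids}
\end{equation}
The caps are smooth when $u(y_N)=L_+$ and $u(y_S)=-L_-$.

Let $[[X]]=X(y_i+0)-X(y_i-0)$. We assume that both branes are really present, so that $\tau_i:=[[1/L]]\ne0$. With $J_i=n_i-\e\bA$, the Israel and Maxwell conditions are~\cite{fks}
\begin{equation}
\frac{\tau_iu}{\sqrt f}=\lambda_i+\frac{v_i^2J_i^2}{2f},\qquad
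4\tau_ik\sqrt f=-\lambda_i+\frac{v_i^2J_i^2}{2f},\qquad
\tau_i\sqrt f\bA'=-\e v_i^2J_i .
\end{equation}
The sum of the first two is $v_i^2J_i^2=\tau_i\sqrt f\bA\bA'$. Dividing by the third gives $J_i=-\e\bA$. Hence $n_+=n_-=0$ in this gauge, as is implicit in Refs.~\cite{ppz,km}. Writing $m_i=\e^2v_i^2>0$, we are left with
\begin{equation}
m_i\bA=\tau_i\sqrt f\bA',\qquad \lambda_i+\frac{m_i\bA^2}{2f}=\frac{\tau_iu}{\sqrt f}
\qquad (y=y_i).
\label{junc}
\end{equation}

\section{Writing the action as a sum of squares}\label{sec:SQ}

Since $n_i=0$, each $P_i$ is homogeneous of degree one in $(b,A)$. This suggests replacing $(B,A)$ by two fields $(\eta,Y)$ through
\begin{equation}
B=e^{2\eta}f(Y),\qquad A=e^{\eta}\bA(Y).
\end{equation}
The background is $\eta=0$, $Y=y$. The Jacobian there is $2f\bA'-f'\bA=2\Gamma/\bA'$, where
\begin{equation}
\Gamma=u^2+f(1-ku).
\end{equation}
The third identity in Eq.~(\ref{ids}) gives $8ku<1$, and $u\ne0$ at the poles. So $\Gamma>0$ on $[y_S,y_N]$, and the new variables are valid near the background. The pole conditions become $\eta=0$, $Y=y$. In the rest of this section, background functions have argument $Y$.

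Define $U=e^\eta u$ and $\hat H=H-kY'$, and put
\begin{equation}
T:=U'+4HU=e^\eta\bigl[Y'+u(\eta'+4\hat H)\bigr].
\end{equation}
We have $(\sqrt{-g}\,U)'=\sqrt{-g}\,T$, while $U/L=1$ at $y_N$ and $U/L=-1$ at $y_S$. Therefore
\begin{equation}
\sqrt{-g}\big|_{y_S}+\sqrt{-g}\big|_{y_N}=\int dy\sqrt{-g}\,\frac TL+\sum_i\tau_i\sqrt{-g}\,U .
\label{poles}
\end{equation}
Next introduce
\begin{equation}
C=3f+4u^2,\qquad D=f+u^2,\qquad
\kappa=\bA^2-u^2+\frac{4D^2}{C}=\bA^2+\frac{f(4f+5u^2)}{C}.
\end{equation}
Both $C$ and $\kappa$ are strictly positive on $[y_S,y_N]$. At the poles this follows from $\bA\bA'=u\neq0$. With a subscript $Y$ for $d/dY$, Eq.~(\ref{ids}) implies
\begin{equation}
D_Y=-2kC,\qquad \bA_Y^2-u_Y^2+4k^2C=0,\qquad \bA\bA_Y-uu_Y-4kD=0 .
\label{ids2}
\end{equation}
Expanding $T^2$ and completing the square in $H$, we find
\begin{align}
e^{-2\eta}\bigl(A'^2-4HB'-12BH^2-T^2\bigr)
&=(\bA_YY'+\bA\eta')^2-(u_YY'+u\eta')^2-4H(D_YY'+2D\eta')-4CH^2
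\nonumber\\
&=\kappa\,\eta'^2-4C\chi^2,\qquad \chi:=\hat H+\frac DC\,\eta' .
\label{key}
\end{align}
The first relation in Eq.~(\ref{ids2}) fixes the square. The other two cancel the leftover $Y'^2$ and $Y'\eta'$ terms.

Inserting Eqs.~(\ref{poles}) and (\ref{key}) in Eq.~(\ref{S0}) gives, without approximation,
\begin{equation}
S_0=\int d^4x\Bigl\{\int dy\frac{\sqrt{-g}}{2\cN}
\Bigl[-\Bigl(\frac{\cN}L-T\Bigr)^2+e^{2\eta}\bigl(4C\chi^2-\kappa\eta'^2-f\,\mathbb K\cdot\mathbb K\bigr)\Bigr]
-\sum_i\sqrt{-g}\,e^\eta w_i(Y)\Bigr\},
\label{squares}
\end{equation}
where
\begin{equation}
w_i=\sqrt f\Bigl(\lambda_i+\frac{m_i}2Z^2-\frac{\tau_iu}{\sqrt f}\Bigr),\qquad Z=\frac{\bA}{\sqrt f}.
\end{equation}

The brane terms have exact double zeros. Indeed, Eq.~(\ref{ids}) gives $(u/\sqrt f)_Y=\Gamma/f^{3/2}=\bA_YZ_Y$. The bracket in $w_i$ thus has derivative $(m_iZ-\tau_i\bA_Y)Z_Y$. By Eq.~(\ref{junc}), the bracket and its derivative both vanish at $Y=y_i$. The second derivative of $w_i$ there is $m_i\sqrt fZ_Y(Z_Y+4kZ)$, that is,
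\begin{equation}
w_i''=\frac{m_i\,\Gamma\,\bigl(f+u^2+3kfu+16k^2f^2\bigr)}{\bA'^2f^{5/2}}\bigg|_{y_i}>0 .
\label{wpp}
\end{equation}
Positivity holds because $u^2+3uz+16z^2\geq0$ for all real $z$. So no coefficient in Eq.~(\ref{squares}) degenerates anywhere in the family of backgrounds. The term $C\chi^2$ has the opposite sign to the others, as is usual for the conformal mode.

\section{Gradient expansion approach}\label{sec:GE}

Background functions now have argument $y$, unless another is shown. We fix the reparametrizations of $y$ by
\begin{equation}
Y=y+\xi,\qquad \xi=\sum_i\xi_i(x)\,e_i(y).
\label{gauge}
\end{equation}
Here $e_i$ is linear on each of the three intervals, equals one at $y_i$, and vanishes at the other brane and at the poles. The remaining fields are parametrized as
\begin{equation}
g_{\mu\nu}=a^2e^{2\omega}\tilde g_{\mu\nu},\qquad
\tilde g=h\,e^{2\gamma},\qquad
e^\omega=e^\phi\,\frac{a(Y)\,a(y_+)}{a(y)\,a(y_++\xi_+)},\qquad
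\cN=\frac{LT}{1-s}.
\end{equation}
The tensor $\gamma$ is symmetric and traceless with respect to $h$, and $\hat H=\phi'$. We require $\phi=\gamma=0$ at $y_+$, so that $a^2(y_+)h$ is exactly the 4D metric on the north brane. The light fields are $h$ and $\Psi$. The heavy fields are
\begin{equation}
\Phi=(s,\ \phi',\ \eta',\ \gamma',\ \xi_\pm),\qquad \int\eta'\,dy=0 .
\end{equation}

Let $e^\nu=\cN/L$ and $e^{2\beta}=B/f$. Since $\det\tilde g=\det h$, a Weyl rescaling and an integration by parts turn Eq.~(\ref{S1}) into
\begin{equation}
S_1=\int d^4x\sqrt{-h}\int dy\,La^2e^{\nu+2\omega}\Bigl[\frac{R[\tilde g]}2+3\nabla\omega\cdot\nabla(\nu+\omega)
+\nabla(\nu-\beta)\cdot\nabla\beta-\frac{(\nabla A)^2}{2B}\Bigr]+S_m ,
\label{S1b}
\end{equation}
with contractions taken using $\tilde g$.

\subsection{Zeroth order equations}

By Eq.~(\ref{squares}), $S_0$ starts at quadratic order in $\Phi$. Thus $\Phi=0$ solves the zeroth order equations for any $h(x)$. The quadratic part is
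\begin{equation}
[S_0]_2=\int d^4x\sqrt{-h}\Bigl\{\int dy\frac{a^4}{2L}\bigl(-s^2+4C\chi^2-\kappa\eta'^2-f\gamma'\cdot\gamma'\bigr)
-\frac12\sum_ia^4w_i''\xi_i^2\Bigr\},
\label{quad}
\end{equation}
where $[\ ]_j$ denotes the part of degree $j$ in $\Phi$. This form is diagonal in $(s,\chi,\eta',\gamma',\xi_i)$.

\subsection{First order equations}

Below, $R$, $\mathbb R_{\mu\nu}$, $G_{\mu\nu}$ and $\nabla$ are the Ricci scalar, traceless Ricci tensor, Einstein tensor and connection of $h$. The matter enters through
\begin{equation}
(t_i)^\mu_{\;\nu}=a^4\sqrt f\,T^{\mu}_{\;\nu},\qquad \vartheta_i=a^4\sqrt f\,T^\theta_{\;\theta},
\end{equation}
evaluated on brane $i$ at $\Phi=0$. We write $t_i$ for the trace. To linear order,
\begin{equation}
\nu=s+\eta+\xi'+u(\eta'+4\phi'),\qquad
\omega=\phi+k\xi-k(y_+)\xi_+,\qquad
\beta=\eta+\frac{f'}{2f}\xi .
\label{lin}
\end{equation}
Up to an $x$-divergence, the linear part of Eq.~(\ref{S1b}) has the density
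\begin{equation}
\int dy\,La^2\Bigl[\frac R2(\nu+2\omega)-\mathbb R\cdot\gamma\Bigr]
+\sum_i\bigl(t_i\,\omega+t_i\cdot\gamma+\vartheta_i\,\beta\bigr).
\label{src0}
\end{equation}

We integrate the undifferentiated $\phi$, $\gamma$ and $\eta$ by parts in $y$, and use $\int La^2(\xi'+2k\xi)dy=-\sum_i[[L]]a^2\xi_i$. With $\Theta$ the step function, define
\begin{align}
V(y)&=\int_{y_S}^yLa^2dy,\qquad \ell_*^2=V(y_N),\qquad
(\tilde t_-)^\mu_{\;\nu}=(t_-)^\mu_{\;\nu},\qquad (\tilde t_+)^\mu_{\;\nu}=\ell_*^2G^\mu_{\;\nu}-(t_-)^\mu_{\;\nu},
\nonumber\\
\Pi^\mu_{\;\nu}&=-VG^\mu_{\;\nu}+\sum_i\Theta(y-y_i)(\tilde t_i)^\mu_{\;\nu},\qquad
\cA=2La^2uR-\Pi^\lambda_{\;\lambda},
\nonumber\\
\cB&=\frac R2(La^2u-V)-\sum_i\Theta(y-y_i)\vartheta_i-\frac DC\cA,\qquad
j_i=k\tilde t_i+\frac{f'}{2f}\vartheta_i-\frac{R}{2}[[L]]a^2 .
\label{sources}
\end{align}
Let $\hat\Pi$ be the traceless part of $\Pi$. It vanishes at both poles. Equation~(\ref{src0}) becomes
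\begin{equation}
[S_1]_1=\int d^4x\sqrt{-h}\Bigl\{\int dy\Bigl(\frac{La^2R}2s+\cA\chi+\cB\eta'-\hat\Pi\cdot\gamma'\Bigr)+\sum_ij_i\xi_i\Bigr\}.
\label{src}
\end{equation}
Extremizing $[S_0]_2+\varepsilon[S_1]_1$ gives $\Phi=\varepsilon\Phi^{(1)}$, with components
\begin{equation}
s=\frac{L^2R}{2a^2},\qquad
\chi=-\frac{L\cA}{4a^4C},\qquad
\eta'=\frac{L(\cB-\langle\cB\rangle)}{a^4\kappa},\qquad
\gamma'=-\frac{L\hat\Pi}{a^4f},\qquad
\xi_i=\frac{j_i}{a^4w_i''}.
\label{sol}
\end{equation}
Here $\langle\cB\rangle$ is the average of $\cB$ over $y$ with weight $L/(a^4\kappa)$. It enforces $\int\eta'dy=0$.

\subsection{Higher order equations}\label{sec:HIGH}

Now vary the full action with respect to $\Phi$. Since $\phi$, $\eta$ and $\gamma$ are integrals of components of $\Phi$, this yields the bulk equations in integrated form, with the junction and pole conditions built in. We divide the $\gamma'$ equation by $f$ and read the $\eta'$ equation modulo a constant. The system then has the form
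\begin{equation}
\cE_0(\Phi)+\varepsilon\,\cE_1(\Phi,\partial_\mu\Phi,\partial_\mu\partial_\nu\Phi)=0 ,
\label{heavy}
\end{equation}
where $\cE_1$ also depends locally on $h$ and $\Psi$.

Refer $\gamma$ to an orthonormal frame of $h$. Let $\mathfrak X$ be the Banach space of values of $\Phi$ at one point $x$, with components continuous on each closed $y$-interval and the supremum norm. We claim that $\cE_0$ and $\cE_1$ are analytic $\mathfrak X$-valued maps near $\Phi=0$, with $\cE_1$ polynomial in the $x$-derivatives. The Lagrangian contains no $y$-derivative of $\Phi$, so only the factors $1/f$ at a pole $y_p$ need attention. They arise in three places.
\begin{enumerate}
\item In a cap, $Y-y_p=(y-y_p)[1+\xi_i/(y_i-y_p)]$. Hence $f(Y)/f(y)$ and $\beta$ are regular.
\item Both $\eta$ and $\xi$ vanish at $y_p$, so $\eta/f$ and $\xi/f$ are continuous and bounded by a multiple of $\|\Phi\|$. Hence $\nabla A/B$ is regular, and so are the variations of $(\nabla A)^2/B$.
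\item In a cap, the $\gamma'$ equation consists of a term proportional to $f(Y)$ and an integral from $y$ to $y_p$. Division by $f$ is a bounded operation on both.
\end{enumerate}
The same operations preserve analyticity in $y$ on each closed interval.

The linearization $d\cE_0(0)$ comes from Eq.~(\ref{quad}). Its inverse is Eq.~(\ref{sol}) with arbitrary sources. This inverse is bounded on $\mathfrak X$, because $C$, $\kappa$ and $w_i''$ are strictly positive. In particular, $\Phi=0$ is an isolated zeroth order solution.

Substitute $\Phi=\sum_{K\ge1}\varepsilon^K\Phi^{(K)}$ in Eq.~(\ref{heavy}). At order $K$ it equates $d\cE_0(0)\Phi^{(K)}$ to a polynomial expression in the lower coefficients and their $x$-derivatives. So $\Phi^{(K)}$ exists and is unique, and no solvability condition arises. The inverse acts on $y$ alone. Thus $\Phi^{(K)}$ is a finite sum of local covariant expressions in $h$ and $\Psi$, multiplied by functions of $y$ that are analytic up to the poles and branes.

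\section{Effective theory on a regularized brane}\label{sec:EFF}

We define the 4D action by substituting this series:
\begin{equation}
S_{\rm eff}[h,\Psi]=S[h,\Psi,\Phi(h,\Psi)]=\sum_{K\geq1}\varepsilon^KS^{(K)} .
\end{equation}
Since $S$ is stationary in $\Phi$, varying $S_{\rm eff}$ is the same as varying $h$ and $\Psi$ in $S$.

\medskip\noindent
{\bf Theorem.} {\it Take any background and any matter as in Sec.~\ref{sec:BASIC}.

(i) Each $S^{(K)}$ is local and covariant. Up to coordinate transformations, the formal symmetric solutions about the background of the 6D field equations, junction conditions and pole conditions correspond one to one to the formal solutions of the field equations of $S_{\rm eff}$.

(ii) For $K\geq2$, every term of $S^{(K)}$ is at least quadratic in $R_{\mu\nu}$, $(t_-)^\mu_{\;\nu}$, $\vartheta_\pm$ and their derivatives.

(iii) Suppose that $\Psi$, a frame of $h$ and its inverse are holomorphic and bounded in the complex $\sigma$-neighborhood of a coordinate region, and stay in a compact part of the domain of the matter Lagrangian. There are positive constants $c_0,c_1,c_2$, depending only on the model, $\sigma$ and these bounds, such that on that region
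\begin{equation}
\|\Phi^{(K)}\|\le(c_1K^2)^K .
\label{gevrey}
\end{equation}
Let $(h,\Psi,\Phi_*)$ be an exact 6D solution in the gauge (\ref{metric}), (\ref{gauge}), with $\Phi_*$ holomorphic in $x$ and $\|\Phi_*\|\le c_0$ on the same neighborhood. If $c_1K^2\varepsilon\leq1/2$, then on the region $\Phi_*$ agrees with its series truncated at order $K$, and $(h,\Psi)$ satisfies the field equations of $\sum_{j\le K}\varepsilon^jS^{(j)}$, both up to errors of at most
\begin{equation}
c_2\,(c_1K^2\varepsilon)^{K+1}.
\label{error}
\end{equation}}

Part (i) follows from Sec.~\ref{sec:HIGH} and Appendix~\ref{app:gauge}. For part (ii), $\Phi^{(1)}$ is linear in the listed quantities. Every term in the recursion for a higher coefficient contains a lower one, so by induction each $\Phi^{(K)}$ is at least linear in them. A term of $S^{(K)}$ with $K\ge2$ either comes from Eq.~(\ref{src}) or is at least quadratic in $\Phi$, which proves (ii). Part (iii) is proved in Appendix~\ref{app:rem}.

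Choosing $K=\lfloor(2c_1\varepsilon)^{-1/2}\rfloor$ bounds the error~(\ref{error}) by $c_2\exp(-c/\sqrt\varepsilon)$ with $c>0$. Part (ii) shows that, without matter, every Ricci-flat metric solves the effective equations to all orders. In particular, no term cubic in the Weyl tensor is generated.

\subsection{First and second order}

Setting $\Phi=0$ in Eq.~(\ref{S1b}) gives $S^{(1)}=\frac12\ell_*^2\int d^4x\sqrt{-h}\,R+S_m$. Its field equation,
\begin{equation}
\ell_*^2G^\mu_{\;\nu}=(t_+)^\mu_{\;\nu}+(t_-)^\mu_{\;\nu},
\end{equation}
is the result of FKS. The case $K=1$ of Eq.~(\ref{error}) shows that exact solutions obey it with an error $O(\varepsilon)$.

The next term is half of Eq.~(\ref{src}), evaluated on Eq.~(\ref{sol}):
\begin{equation}
S^{(2)}=\int d^4x\sqrt{-h}\Biggl\{\int dy\Biggl[\frac{L^3R^2}8
+\frac L{2a^4}\Biggl(\frac{\hat\Pi\cdot\hat\Pi}f-\frac{\cA^2}{4C}+\frac{(\cB-\langle\cB\rangle)^2}\kappa\Biggr)\Biggr]
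+\sum_i\frac{j_i^2}{2a^4w_i''}\Biggr\}.
\label{S2}
\end{equation}
All its coefficients are rational functions of the background data or integrals of such functions.

Suppose that a brane shrinks to its pole with $\tau_i$ and the sources fixed. Then $C$ and $\kappa$ stay positive, $j_i=O(1/f)$, and $w_i''$ grows as $1/f^2$ by Eqs.~(\ref{junc}) and (\ref{wpp}). So only the $\hat\Pi$ term diverges. The logarithm found by KSdR is therefore the only second order divergence, even with warping and nonconformal matter.

\subsection{Third order}

The terms of order $\varepsilon^3$ that contain $\Phi^{(2)}$ cancel by the first order equations. Hence $S^{(3)}=[S_0]_3+[S_1]_2$, evaluated on Eq.~(\ref{sol}). We expand Eqs.~(\ref{squares}) and (\ref{S1b}), noting that $\mathbb K\cdot\mathbb K=\gamma'\cdot\gamma'+O(\gamma^4)$. The result is
\begin{equation}
S^{(3)}=\int d^4x\sqrt{-h}\Bigl\{\int dy\Bigl(\frac{a^4}{2L}{\cal L}_0+La^2{\cal L}_1\Bigr)
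-\sum_ia^4\Bigl[\frac{4\omega+\eta}2w_i''\xi_i^2+\frac16w_i'''\xi_i^3\Bigr]\Bigr\}+[S_m]_2 ,
\label{S3}
\end{equation}
where
\begin{align}
{\cal L}_0={}&-(4\omega+\nu)s^2+(4\omega+2\eta-\nu+\xi\,\partial_Y)
\Bigl[4C\Bigl(\phi'+\frac DC\eta'\Bigr)^2-\kappa\eta'^2-f\gamma'\cdot\gamma'\Bigr],
\\
{\cal L}_1={}&W[\gamma]+(\nu+2\omega)\bigl(\nabla_\mu\nabla_\nu\gamma^{\mu\nu}-\mathbb R\cdot\gamma\bigr)
+\frac R2\Bigl[\frac12(\nu+2\omega)^2+\nu_2+2\omega_2\Bigr]
\nonumber\\
&+3\nabla\omega\cdot\nabla(\nu+\omega)+\nabla(\nu-\beta)\cdot\nabla\beta-\frac{[\nabla(\bA\eta+\bA'\xi)]^2}{2f},
\\
W[\gamma]={}&-\frac12\nabla_\lambda\gamma_{\mu\nu}\nabla^\lambda\gamma^{\mu\nu}
+\nabla_\lambda\gamma_{\mu\nu}\nabla^\nu\gamma^{\mu\lambda}+R_{\mu\nu}\gamma^{\mu\lambda}\gamma_\lambda^{\;\nu}.
\end{align}
The operator $\partial_Y$ acts only on $C$, $D$, $\kappa$ and $f$. The symbols $\nu$, $\omega$ and $\beta$ now stand for the linear expressions~(\ref{lin}). The quadratic parts of the first two are
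\begin{equation}
\nu_2=u'\xi(\eta'+4\phi')+\frac{s^2}2-\frac12\bigl[\xi'+u(\eta'+4\phi')\bigr]^2,\qquad
\omega_2=\frac12\bigl[k^2(y_+)\xi_+^2-k^2\xi^2\bigr].
\end{equation}
The term $[S_m]_2$ is the quadratic part of the matter action under the change of the induced metrics.

The result is short when the south brane is empty and $\vartheta_+=0$ identically, if we display only the terms without $R$. Then $\gamma=\Upsilon(y)\mathbb R$, with $\Upsilon(y_+)=0$ and $\Upsilon'=L[V-\ell_*^2\Theta(y-y_+)]/(a^4f)$, and
\begin{equation}
S^{(2)}=\frac12\int dy\,\frac{a^4f}{L}\Upsilon'^2\int d^4x\sqrt{-h}\,\mathbb R\cdot\mathbb R+\cdots,\qquad
S^{(3)}=\int dy\,La^2\Upsilon^2\int d^4x\sqrt{-h}\,W[\mathbb R]+\cdots .
\label{short}
\end{equation}

\subsection{Comparison with known limits}

For $a=1$, $\Upsilon$ is the function $U$ of KSdR. After one integration by parts, the first formula in Eq.~(\ref{short}) is their second order action, Eq.~(76) of Ref.~\cite{ksdr}.

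The scalar terms can be tested against linear theory. In the notation of Ref.~\cite{km}, the coefficient of $R\vartheta_\pm$ in Eq.~(\ref{S2}) is $\ell_*^2\Delta^{(\pm)}/2$. Take $a=1$, $y_\pm=\pm y_0$ and $L_0=1/\beta_0$, so that $D=1$, $C=3+y^2$ and $\kappa=4/C$. Only the even part of the $R$ term in $\cB$ contributes to $\Delta^{(+)}-\Delta^{(-)}$. Up to a constant, it is $\ell_*^2R/2C$ between the branes and zero in the caps. This gives
\begin{equation}
\Delta^{(+)}-\Delta^{(-)}=\frac{y_0(1-y_0)(10+y_0+y_0^2)}{2[10\beta_0+(1-\beta_0)(9y_0+y_0^3)]},
\end{equation}
which is Eq.~(4.34) of Ref.~\cite{km}.

To test the third order terms, remove the branes from the unwarped model, take $R$ constant, and set $\Pi=0$. This describes a source spread evenly over a sphere. Equation~(\ref{sol}) gives $s=R/2$, $\phi=0$ and $\eta=(1-y^2)R/4$. The gravitational Lagrangian through Eq.~(\ref{S3}) is then $R+R^2/4+R^3/8$, with $\varepsilon=1$. For a round sphere of area $4\pi\cN$, the exact Lagrangian is $2+\cN(R-1)-1/\cN$. Its extremal value $2-2\sqrt{1-R}$ has the same expansion.

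\section{Conclusions}\label{sec:CONCL}

The zero-derivative action of the capped 6D braneworld is a sum of squares with nondegenerate coefficients throughout the FKS family. As a consequence, the gradient expansion is solvable to all orders and yields a local 4D action, which we have written out through third order for general matter and warping. Slowly varying analytic solutions follow the optimally truncated theory with exponential accuracy.

The theorem has definite limits. It covers the axisymmetric, reflection-even sector, and the odd fields are treated only at leading order in Appendix~\ref{app:odd}. Its third part constrains exact solutions but does not construct them for general time-dependent data. Solutions with freely oscillating Kaluza-Klein modes are not slowly varying and fall outside its hypotheses. The constants are not uniform in the thin-brane limit. Finally, nondegeneracy of Eq.~(\ref{quad}) does not by itself establish dynamical stability of the warped backgrounds.

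\appendix

\section{Gauge conditions and constraints}\label{app:gauge}

We must check that no equation was lost by setting the shift $N^\mu$ to zero and imposing Eq.~(\ref{gauge}). Consider a diffeomorphism $(\zeta^\mu,\zeta^y)$ with $\zeta^y=0$ at the poles and branes, combined with a change of $\xi_i$. At $N^\mu=0$ it produces
\begin{equation}
\delta Y=Y'\zeta^y+\zeta^\mu\partial_\mu Y+\sum_ie_i\,\delta\xi_i,\qquad
\delta N^\mu=\partial_y\zeta^\mu+\varepsilon N^2g^{\mu\nu}\partial_\nu\zeta^y .
\label{gvar}
\end{equation}
Here $Y'=1+O(\varepsilon)$ and $\partial_\mu Y=O(\varepsilon)$.

Let $\delta N^\mu$ and $\delta Y$ be arbitrary, with $\delta Y=0$ at the poles. Equation~(\ref{gvar}) can be solved order by order. At each order, the first equation evaluated at the branes gives $\delta\xi_i$, and then gives $\zeta^y$ everywhere. The second gives $\zeta^\mu$ by integration from $y_+$. The product $N^2\partial_\nu\zeta^y$ is regular, since $\zeta^y$ vanishes where $f$ does. The construction is local in $x$.

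Every variation is therefore a diffeomorphism plus a variation of $(h,\Psi,\Phi)$. The action is diffeomorphism invariant, so stationarity in $(h,\Psi,\Phi)$ implies all the 6D equations, including the momentum constraints and all junction conditions. The same linear system, applied at each order, brings any formal solution about the background into our gauge.

\section{Estimating the remainder}\label{app:rem}

By Sec.~\ref{sec:HIGH} and the inverse function theorem, $\cE_0$ has a holomorphic inverse near zero in the complexification of $\mathfrak X$. Choose $c_0\leq1$ so that the ball of radius $c_0$ lies well inside the neighborhood on which $\cE_0$ is invertible and $\cE_1$ is defined. For small $\varepsilon$, Eq.~(\ref{heavy}) in this ball is equivalent to
\begin{equation}
\Phi=\cF\Phi:=\cE_0^{-1}\bigl(-\varepsilon\,\cE_1(\Phi,\partial\Phi,\partial^2\Phi)\bigr).
\end{equation}

Fix $K\ge1$ and put $\delta=d/K$, where $d=\min(\sigma/8,\sqrt{c_0})$. For $0\le j\le K+1$, let $\|\cdot\|_j$ be the supremum of the $\mathfrak X$-norm over the complex neighborhood of radius $\sigma/2-j\delta$. The derivatives of $h$ and $\Psi$ are bounded on these sets, independently of $K$.

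Suppose that $\|\Phi\|_j,\|\tilde\Phi\|_j\le\delta^2$. By Cauchy's inequalities, their first two derivatives are bounded by a constant on the next smaller set. Hence there is a constant $c_*$, independent of $j$ and $K$, such that for complex $|\varepsilon|\le\varepsilon_K:=\delta^2/c_*$,
\begin{equation}
\|\cF\Phi\|_{j+1}\le c_*|\varepsilon|\le\delta^2,\qquad
\|\cF\Phi-\cF\tilde\Phi\|_{j+1}\le\varrho\,\|\Phi-\tilde\Phi\|_j,\qquad \varrho:=\frac{|\varepsilon|}{\varepsilon_K}.
\label{contr}
\end{equation}
An exact solution has $\|\Phi_*\|\le c_0$ on the full $\sigma$-neighborhood, so its derivatives are bounded on the set with $j=0$. After enlarging $c_*$, the equation $\Phi_*=\cF\Phi_*$ therefore also gives $\|\Phi_*\|_0\le c_*\varepsilon=\varrho\,\delta^2$. We set $c_1=c_*/d^2$, so that $\varrho=c_1K^2|\varepsilon|$.

Define $\Phi_0=0$ and $\Phi_{j+1}=\cF\Phi_j$. By Eq.~(\ref{contr}), $\Phi_K$ is holomorphic in $|\varepsilon|<\varepsilon_K$ and $\|\Phi_K\|_K\le\delta^2\leq1$. Each iteration fixes one more power of $\varepsilon$, so $\Phi_K$ agrees with the formal series through order $K$. Cauchy's inequality in $\varepsilon$ now gives Eq.~(\ref{gevrey}). For $\varrho\le1/2$, it also bounds the Taylor remainder of $\Phi_K$ beyond order $K$ by $2\varrho^{K+1}$. Applying Eq.~(\ref{contr}) $K$ times to $\Phi_*$ and $\Phi_0$ yields
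\begin{equation}
\|\Phi_*-\Phi_K\|_K\le\varrho^{K+1}\delta^2 .
\label{close}
\end{equation}
Together these prove the statement about $\Phi_*$.

Let ${\cal I}(\Phi)$ be the variation of $S$ with respect to the frame and $\Psi$ at fixed $\Phi$. It is holomorphic in $\varepsilon$, $\Phi$, $\partial\Phi$ and $\partial^2\Phi$, and it vanishes on $\Phi_*$. Equation~(\ref{close}) and Cauchy's inequalities give ${\cal I}(\Phi_K)=O(\varrho^{K+1})$ on the set with $j=K+1$, uniformly in $K$. On that set ${\cal I}(\Phi_K)$ is also uniformly bounded for $|\varepsilon|<\varepsilon_K$. It thus differs from its Taylor polynomial of degree $K$ by $O(\varrho^{K+1})$. This polynomial is the Euler-Lagrange expression of $\sum_{j\le K}\varepsilon^jS^{(j)}$, which completes the proof of part (iii).

\section{Reflection-odd fields}\label{app:odd}

Appendix~A of Ref.~\cite{fks} argues that the odd fields vanish at leading order, because the two branes impose two linear conditions on integration constants $C_1^\mu$ and $C_2^\mu$. With $J_i=-\e\bA$, however, both conditions reduce to $C_2^\mu=5\mu L_0C_1^\mu/2Q$. One solution survives, and we now identify it.

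Restore the odd fields by $d\theta\to d\theta+{\sf B}$, $A_Mdx^M=A(d\theta+{\sf B})+{\sf A}$ and $\Sigma_i=\sigma_i(x)$. Here ${\sf A}$ and ${\sf B}$ are one-forms on the $(x,y)$ space. The bulk Lagrangian gains $-B|d{\sf B}|^2/8-|d{\sf A}+A\,d{\sf B}|^2/4$, with $|F|^2=F_{ab}F^{ab}$. Each brane Lagrangian gains $-v_i^2(\partial\sigma_i-\e{\sf A})^2/2$. Since $n_i=0$, there is no mass term for ${\sf B}$.

In the gauge ${\sf A}_y={\sf B}_y=0$, the terms without 4D field strengths have the density
\begin{equation}
-\int dy\,\frac{a^2f}{2L}\Bigl[\frac f2{\sf B}'^2+({\sf A}'+\bA{\sf B}')^2\Bigr]
-\sum_i\frac{m_ia^2\sqrt f}2\Bigl({\sf A}-\frac{\partial\sigma_i}{\e}\Bigr)^2 .
\end{equation}
The current ${\sf J}=a^2f({\sf A}'+\bA{\sf B}')/L$ vanishes in the caps and is independent of $y$ between the branes, where it is proportional to $C_1^\mu$. The ${\sf B}$ equation gives $a^2f^2{\sf B}'=-2L\bA{\sf J}$, and the junction conditions give $[[{\sf J}]]=m_ia^2\sqrt f({\sf A}-\partial\sigma_i/\e)$. Adding up the changes of ${\sf A}$ from one brane to the other, we obtain ${\sf J}=\partial\varphi/{\cal Z}$, where
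\begin{equation}
\varphi=\frac{\sigma_+-\sigma_-}{\e},\qquad
{\cal Z}=\int_{y_-}^{y_+}\frac{L(f+2\bA^2)}{a^2f^2}\,dy+\sum_i\frac1{m_ia^2\sqrt f}>0 .
\end{equation}
The $y$-independent part ${\sf B}_\mu(x)$ is left free. The leading 4D Lagrangian thus contains the additional terms
\begin{equation}
-\frac{(\partial\varphi)^2}{2{\cal Z}}-\frac14|d{\sf B}|^2\int dy\,L\Bigl(\bA^2+\frac f2\Bigr).
\end{equation}
There is a massless scalar and a massless vector. The vector was seen in the unwarped linear spectrum in Ref.~\cite{hp}. Even matter sources neither field, so setting them to zero is consistent, but it is a choice and does not follow from the field equations.

\end{document}
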